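\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\R{\mathbb R}
\def\dist{\operatorname{dist}}

\begin{document}

\title{\bf Benchmarking small area estimators to overlapping domains through projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Model-based small area estimators are precise on average over the areas, but their design biases add up when areas are aggregated. Exact benchmarking protects a few aggregates; applied to a rich family of overlapping domains, it returns the direct estimators. Here we determine the cost of protecting every domain in an arbitrary family. We project any given predictor on the set of estimates whose aggregates are within given tolerances of the direct ones. The average mean squared error increases by at most the mean squared distance from the sampling errors to the tolerance set, without any model and without knowing the error variances. Under normal errors, no estimator with controlled design bias or design mean squared error on the domains does better, up to a factor of two in the tolerances and four in the cost. Our main result states that the efficiency of the direct estimator can be attained in all the domains at once, at vanishing cost and with bounded area sample sizes, if and only if the family satisfies a combinatorial balance condition. For the least favourable families of $M$ domains built from $D$ areas, we find the exact trade-off, whose threshold is of order $\sqrt{\log(M/D)}$ standard errors. We apply the results to all the regions of a map.
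\end{abstract}

\section{Introduction}

Statistical offices publish two kinds of figures from the same survey. For large domains they use direct estimators, whose properties follow from the sampling design. For small areas they use predictors that borrow strength through a model, usually the area-level model of Fay and Herriot (1979), referred to as the FH model, or the unit-level model of Battese, Harter and Fuller (1988). Since the model may fail, two design-based safeguards are commonly requested. A predictor should be design consistent, and it should add up to the direct estimator at a higher level, a property known as benchmarking.

You and Rao (2002) obtained a predictor under the unit-level model with both properties. Acero, Molina and Mar\'in (2024) showed that calibrating the weights in each area makes the two models lead to the same predictor. They proved that this unified predictor is design consistent as the area sample size grows, and that its version fitted to unit-level data adds up to the calibrated estimator of the population total.

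These safeguards leave a wide gap. The sample in a small area does not grow, and the population total is only one aggregate. Large samples are found in unions of areas, such as provinces, health districts, river basins or the set of areas where a covariate exceeds a threshold. These domains overlap, and users form them by adding up the published estimates. In such a domain, a self-benchmarked predictor may be far less accurate than the direct estimator. One would like a single set of area estimates that retains the gains of the model in the areas and the accuracy of the direct estimator in every large domain.

Pfeffermann and Barnard (1991), Wang, Fuller and Qu (2008), Datta, Ghosh, Steorts and Maples (2011) and Bell, Datta and Ghosh (2013) derived optimal predictors under exact linear benchmarks. Steorts and Ghosh (2013) showed that, under the FH model with $D$ areas, one benchmark increases the mean squared error (MSE) by $O(D^{-1})$. Bayesian treatments cover inexact benchmarks (Zhang and Bryant, 2020), inequality constraints (Nandram, Cruze and Erciulescu, 2023) and constraints built into the prior (Bhowmick, Roy, Janicki and Datta, 2026). To our knowledge, this literature does not say what can be achieved when the domains outnumber the areas. Exact benchmarking is then of no help, because $D$ independent constraints force the direct estimators.

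Efron and Morris (1972) limited the distance between each shrinkage estimate and its direct estimate, a device that Fay and Herriot (1979) also used. This protects single areas. Multiaccuracy (H\'ebert-Johnson, Kim, Reingold and Rothblum, 2018) adjusts a predictor so that it is accurate on average in many overlapping groups. Its tolerances are typically fixed in advance, whereas ours must be of the order of the standard error of the domain, or smaller. Projections on polytopes, and their relation to discrepancy, were used in differential privacy by Nikolov, Talwar and Zhang (2013).

In this paper, we solve the problem for an arbitrary family of domains. We give an adjustment that applies to any predictor and bound its cost under the design alone (Theorem~\ref{upper}). We show that this cost is essentially unavoidable for all estimators (Theorem~\ref{lower}). Our main result characterizes the families in which full design efficiency is available at no asymptotic cost (Theorem~\ref{main}). They include all families of large domains with bounded Vapnik--Chervonenkis dimension. We then find the exact trade-off for the worst families of a given size (Theorem~\ref{sharp}), and the cost of protecting every region of a map (Theorem~\ref{map}).

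The proofs use tools from convex geometry, which are stated where needed. The combination of \v{S}id\'ak's inequality with the distance from a normal vector to a convex set comes from discrepancy theory (Giannopoulos, 1997; Rothvoss, 2017). Reis and Rothvoss (2023) related discrepancy to exponentially small Gaussian measure, which is a different regime from that of vanishing cost. One half of Theorem~\ref{main} follows the route of the theorem of Elton (1983), in the form given by Mendelson and Vershynin (2003).

\section{FH model and exact benchmarking}\label{sec2}

Consider a population divided into $D$ areas, with sizes $N_d$, sample sizes $n_d$ and means $\mu=(\mu_1,\ldots,\mu_D)'$. Let $y=(y_1,\ldots,y_D)'$ be the direct estimators and $e=y-\mu$ their sampling errors. We write $E_\mu$ for expectation with the population held fixed, and refer to bias and MSE under $E_\mu$ as design bias and design MSE. The area-level performance of an estimator $\delta$ is measured by
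$$
R_\mu(\delta)=D^{-1}E_\mu\|\delta-\mu\|^2,
$$
where $\|\cdot\|$ is the Euclidean norm. Weighted losses reduce to this one by rescaling the coordinates. When $\mu$ follows a model, $\bar R(\delta)$ denotes the expectation of $R_\mu(\delta)$ under that model.

In the FH model with known parameters, after subtracting the regression part,
\begin{equation}\label{FH}
y\mid\mu\sim N(\mu,\Psi),\qquad \mu\sim N(0,\Sigma),
\end{equation}
with $\Psi=\operatorname{diag}(\psi_1,\ldots,\psi_D)$ and $\Sigma=\sigma_u^2I$. The best predictor (BP) is $y-By$, where $B=\Psi(\Psi+\Sigma)^{-1}$. When all $\psi_d$ are equal, we treat $B$ as a number.

An aggregate is a linear combination $a'\mu$. For the total of a domain $A\subseteq\{1,\ldots,D\}$, we take $a_d=N_d$ for $d\in A$ and $a_d=0$ otherwise. Let $\A$ be a finite, nonempty family of nonzero vectors $a$.

Benchmarking to the population total does not protect other domains. Take equal area sizes, $\psi_d=1$ and the self-benchmarked predictor $y_d-B(y_d-\bar y)$. If $\mu_d=\sigma_u$ in one half of the areas and $\mu_d=-\sigma_u$ in the other, the design MSE for the total of either half is at least $B^2\sigma_u^2D/2$ times that of the direct estimator.

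Nor can linear estimators protect many domains. If $\delta=Ly+c$ and the design bias of $a'\delta$ is bounded in $\mu$, then $a'L=a'$. Hence $L=I$ as soon as $\A$ spans $\R^D$. On a square grid of side at least ten, this already happens for the rectangles covering at least a fifth of the grid, since each cell is a signed sum of four of them. We will see that a nonlinear estimator protects all these rectangles at no asymptotic cost.

\section{Benchmarking through projection}\label{sec3}

Give each $a\in\A$ a tolerance $\tau_a\ge0$, and define the closed, convex and symmetric set
$$
K=\{h\in\R^D:\ |a'h|\le\tau_a\ \mbox{for all } a\in\A\}.
$$
Let $m$ be any predictor of $\mu$. It may depend on the whole sample and on auxiliary data; for example, it may be the unified predictor. We define the projected predictor as
\begin{equation}\label{proj}
\hat\mu^{P}=\mathop{\rm argmin}_{x\in y+K}\|x-m\|.
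\end{equation}
This is a quadratic program, and no error variances enter the adjustment. For a random vector $\xi$, define the cost
$$
\C(\xi,K)=D^{-1}E\dist^2(\xi,K),\qquad \dist(x,K)=\min_{h\in K}\|x-h\|.
$$
All proofs are given in the Appendix.

\begin{theorem}\label{upper}
For every population, sample and predictor $m$,
\begin{equation}\label{path}
\|\hat\mu^P-\mu\|^2\le\|m-\mu\|^2+\dist^2(e,K).
\end{equation}
Consequently, under any sampling design, $R_\mu(\hat\mu^P)\le R_\mu(m)+\C(e,K)$ and
\begin{equation}\label{rmse}
\left|\{E_\mu(a'\hat\mu^P-a'\mu)^2\}^{1/2}-\{E_\mu(a'e)^2\}^{1/2}\right|\le\tau_a,\qquad a\in\A .
\end{equation}
\end{theorem}

The bound $\C(e,K)$ involves only the sampling errors and the tolerances. For $k$ independent exact benchmarks and uncorrelated, centred errors of variance $\psi$, it equals $k\psi/D$, which is the order known under the FH model.

Throughout, $g$ denotes a standard normal vector and $\zeta$ a vector of independent random signs. Suppose that the study variable lies in an interval of length $\ell$, and that $y_d$ is the mean of a simple random sample without replacement (SRSWOR), drawn independently in each area. We show in Appendix~\ref{appA} that
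\begin{equation}\label{srs}
\C(e,K)\le\C(\bar\Psi^{1/2}g,K),\qquad \bar\Psi=\operatorname{diag}\{\pi\ell^2/(2n_d)\}.
\end{equation}
Thus the upper bounds on the cost obtained below for normal errors also hold under this design with variances $\bar\Psi$, even for $n_d=1$.

\section{Lower bounds for the cost of benchmarking}\label{sec4}

No estimator that takes values in $y+K$ can improve on \eqref{path} for all predictors, because its loss is at least $\dist^2(e,K)$, while a synthetic predictor that happens to equal $\mu$ has no loss. However, agreement with the direct estimates in every sample is more than a user needs. It might be much cheaper to control only the design bias or the design MSE of the aggregates. The next result shows that it is not. Estimators may be nonlinear or randomized, and may use the true model parameters.

\begin{theorem}\label{lower}
(i) Assume \eqref{FH}, with $\Psi$ and $\Sigma$ positive definite, and let $m$ be the BP. Suppose that an estimator $\delta$ satisfies one of the conditions
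\begin{align}
|E_\mu(a'\delta-a'\mu)|&\le\tau_a &&\mbox{for all }\mu\in\R^D,\ a\in\A,\label{bias}\\
E_\mu(a'\delta-a'\mu)^2&\le a'\Psi a+\tau_a^2 &&\mbox{for all }\mu\in\R^D,\ a\in\A.\label{mse}
\end{align}
Then $\bar R(\delta)-\bar R(m)\ge\C(B\mu,K)$. For $\Sigma=\Psi$, this bound equals $\C(e,2K)/4$.

(ii) Let the study variable be binary, and draw independently in each area an SRSWOR of $n$ out of $N>n$ units, with sample mean $y_d$. Put $B_0=2(N-n)/\{N(n+2)\}$ and $m_d=y_d-B_0(y_d-1/2)$. If $\delta$ satisfies the bias bound in \eqref{bias} for all binary populations, then some binary population has $R_\mu(\delta)-R_\mu(m)\ge\C(B_0\zeta/4,K)$.
\end{theorem}

The projected predictor satisfies \eqref{bias} whenever $y$ is unbiased. Therefore, for normal errors and every family and choice of tolerances,
$$
\tfrac14\,\C(e,2K)\ \le\ \sup_m\ \inf_\delta\ \sup_\mu\,\{R_\mu(\delta)-R_\mu(m)\}\ \le\ \C(e,K),
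$$
where $m$ ranges over predictors with finite risk and $\delta$ over estimators satisfying \eqref{bias}.

\section{Families that can be benchmarked at no cost}\label{sec5}

Consider now a sequence of families $\A_D$ with $D\to\infty$, and let
$$
K_D=\{h:\ |a'h|\le\|a\|\ \mbox{for all }a\in\A_D\}.
$$
For independent errors with variances bounded away from zero and infinity, $\|a\|$ has the order of the standard error of $a'y$. Tolerances $t_D\|a\|$ with $t_D\to0$ are then negligible compared with that standard error.

We call the sampling errors \emph{regular} if they are independent across areas, have mean zero, and satisfy $\sup_{D,d}E_\mu[e_d^21\{|e_d|>L\}]\to0$ as $L\to\infty$. This holds for unbiased direct estimators with independent, bounded errors. The $n_d$ need not grow.

For a nonempty set $S$ of areas, define its imbalance by
$$
\Delta(S)=\min\Big\{\max_{a\in\A_D}\frac{|a'h|}{\|a\|}:\ h_d=0\mbox{ for }d\notin S,\ \sum_{d\in S}|h_d|=D\Big\}.
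$$
Thus $\Delta(S)$ is small when positive and negative amounts can be placed on the areas of $S$ so that they nearly cancel in every domain. This quantity depends only on the family.

\begin{theorem}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] There is a sequence $t_D\to0$ such that $\C(e,t_DK_D)\to0$ for every sequence of populations and designs with regular errors.
\item[(b)] Under the FH model with $\psi_d=\sigma_u^2=1$ and BP $m$, there are estimators $\delta$ with
$$
\sup_{a\in\A_D}\ \sup_{\mu\in\R^D}\ \frac{E_\mu(a'\delta-a'\mu)^2}{E_\mu(a'y-a'\mu)^2}\le1+o(1),\qquad \bar R(\delta)-\bar R(m)\to0 .
$$
\item[(c)] In the setting of Theorem~\ref{lower}(ii), with $n$ and $N$ fixed, there are estimators $\delta$ such that $|E_\mu(a'\delta-a'\mu)|\le o(1)\|a\|$ and $R_\mu(\delta)\le R_\mu(m)+o(1)$, uniformly over $a\in\A_D$ and binary populations.
\item[(d)] For every $\eta\in(0,1]$, \ $\max\{\Delta(S):\ |S|\ge\eta D\}\to0$.
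\end{enumerate}
\end{theorem}

There are therefore two kinds of families. If (d) fails, no estimator reconciles the two goals, even when the model is correct and known. If (d) holds, the projected predictor with tolerances $t_D\|a\|$ reconciles them for every predictor $m$ and all regular errors. By Theorem~\ref{upper}, its average area-level MSE exceeds that of $m$ by at most $o(1)$. If the error variances are bounded away from zero, its design MSE is $1+o(1)$ times that of the direct estimator, uniformly over the domains.

In the latter case, an unbiased estimator of the variance of $a'y$ estimates the design MSE of $a'\hat\mu^P$ with vanishing relative bias. An asymptotically valid normal interval based on $a'y$ also remains valid when centred at $a'\hat\mu^P$. For aggregates, this provides the design-based measures of error that statistical agencies request (Rao and Rao, 2026). Lemmas~\ref{L1} and~\ref{L2} in the Appendix give inequalities for finite $D$ behind the equivalence.

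Condition (d) can be checked with known results. The hereditary discrepancy of a family of domains is the smallest number $\kappa$ such that every set $S$ of areas can be given signs whose sum over $A\cap S$ is at most $\kappa$ in absolute value, for every domain $A$.

\begin{corollary}\label{cor}
Let $\A_D$ consist of the totals of domains with at least $k_D$ areas each, and let $\max_dN_d/\min_dN_d$ be bounded. If the hereditary discrepancy of the domains is $o(k_D^{1/2})$, then statements (a)--(d) hold.
\end{corollary}

Represent the areas by points in the plane. Axis-parallel rectangles have hereditary discrepancy $O(\log^{3/2}D)$ (Nikolov, 2017). Hence all rectangles with at least $k_D$ areas can be benchmarked at no cost when $k_D/\log^3D\to\infty$.

More generally, suppose that the domains cut out $O(j^v)$ different subsets from any $j$ areas, with $v>1$. Their hereditary discrepancy is then $O(D^{1/2-1/(2v)})$ (Matou\v sek, 1995), and it suffices that $k_D/D^{1-1/v}\to\infty$. This covers discs, polygons with a bounded number of sides, and threshold rules on a fixed number of covariates.

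For $v=2$, this size condition cannot be weakened. Take as areas the $D=q^2$ points of the affine plane over the field with $q$ elements, with equal $N_d$, and as domains its $q^2+q$ lines, each with $\sqrt D$ areas. Writing $h(A)=\sum_{d\in A}h_d$, we have $\sum_Ah(A)^2=q\|h\|^2+(\sum_dh_d)^2$. If $\sum_d|h_d|=D$, then $\|h\|^2\ge D$, and some line has $h(A)^2/q\ge D/(q^2+q)\ge1/2$. Thus (d) fails.

\section{Cost in terms of the number of domains}\label{sec6}

For families without structure, the cost is controlled by the expected number of tolerances that the true means violate. We also obtain the exact worst-case trade-off.

\begin{theorem}\label{sharp}
(i) If $e\sim N(0,\Psi)$, with $\Psi$ positive definite and with largest eigenvalue $\psi_{\max}$, then
$$
\C(e,K)\le\frac{2.6\,\psi_{\max}}{D}\sum_{a\in\A}P(|a'e|>\tau_a).
$$
(ii) Assume the FH model with $\psi_d=1$, $B=1/(1+\sigma_u^2)$ and BP $m$. Fix $\theta>0$ and, for $\alpha>1$, let $t=\theta\sqrt{2\log\alpha}$. Consider the requirement
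\begin{equation}\label{req}
\{E_\mu(a'\delta-a'\mu)^2\}^{1/2}\le(1+t)\|a\|\quad\mbox{for all }\mu\in\R^D,\ a\in\A.
\end{equation}
For every family with at most $\alpha D$ members, $\hat\mu^P$ with $\tau_a=t\|a\|$ satisfies \eqref{req} and
$$
\bar R(\hat\mu^P)-\bar R(m)\le\big\{(\sqrt B-\theta)_++2(\log\alpha)^{-1/4}\big\}^2 .
$$
(iii) In the setting of (ii), let $\alpha$ be a prime and $D$ a multiple of $\alpha^3$. There is a family of $\alpha D$ domains of equally sized areas such that every estimator satisfying \eqref{req} has
$$
\bar R(\delta)-\bar R(m)\ge(\sqrt B-\theta)_+^2-o(1)
$$
as $\alpha\to\infty$, uniformly in $D$.
\end{theorem}

The BP improves on the direct estimator by $\bar R(y)-\bar R(m)=B$. With $M=\alpha D$ domains and $\alpha\to\infty$, the fraction of this gain that must be given up in the worst case therefore tends to $(1-\theta/\sqrt B)_+^2$. The whole gain is retained from $t=\sqrt{2B\log(M/D)}$ onwards, and the projected predictor is optimal along the entire trade-off.

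\section{Application to the regions of a map}\label{sec7}

Let the areas have equal sizes and form a square grid with $D\ge4$ cells. For a region $A$, let $|\partial A|$ be the number of pairs of adjacent areas with exactly one member in $A$. We protect all $2^D$ regions, with tolerances proportional to the length of their boundaries:
$$
K^{(t)}=\{h:\ |h(A)|\le t|\partial A|\ \mbox{for every region }A\}.
$$
The whole population has no boundary, so it is benchmarked exactly. With independent, centred errors of unit variance, a region with $|\partial A|\le\kappa|A|^{1/2}$ has a design root MSE of at most $1+\kappa t$ times that of the direct estimator, whatever its size.

The projection is easy to compute. By decomposing a vector into its level sets, $K^{(t)}$ is the set of $h$ such that $h'u\le t\sum_{d\sim d'}|u_d-u_{d'}|$ for all $u$, where the sum runs over adjacent pairs. Convex duality then gives $\hat\mu^P=m+\hat u$, where $\hat u$ minimizes
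$$
\tfrac12\|y-m-u\|^2+t\sum_{d\sim d'}|u_d-u_{d'}|.
$$
Thus one adds to the predictor the total variation smooth (Rudin, Osher and Fatemi, 1992) of its residuals.

\begin{theorem}\label{map}
There are absolute constants $c,C,t_0>0$ such that, for all $D$ and all $t\ge t_0$,
$$
c\{\exp(-Ct^{4/3})+D^{-1}\}\le\C(g,K^{(t)})\le C\{\exp(-ct^{4/3})+D^{-1}\}.
$$
\end{theorem}

A tolerance that does not depend on $D$ therefore protects every region at a small cost. By Theorem~\ref{lower}, no estimator improves on the exponent $4/3$. This exponent comes from the lattice animal estimate of Ding and Wirth (2023), which goes back to Leighton and Shor (1989); our proof is a block argument built on that estimate.

\section{Conclusions}

Design-based accuracy in large domains and model-based accuracy in small areas can be obtained from a single set of estimates exactly when the domains satisfy the balance condition of Theorem~\ref{main}. For any other family, Theorems~\ref{upper} and~\ref{lower} bound the cost from both sides by the same geometric quantity. The adjustment can be applied after any small area procedure and needs no estimates of the error variances.

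The area-level guarantee concerns the average over the areas, and not each area separately. Theorem~\ref{upper} holds for any direct estimator, but regular errors must be independent and centred. Estimators calibrated within very small areas are generally design biased, so expansion estimators are the natural benchmarks even when $m$ uses calibration. Finally, we have not optimized the constants in Theorems~\ref{main} and~\ref{map}, nor studied the method on survey data. For a given family and given error distribution, $\C(e,K)$ can be computed by simulation before the tolerances are chosen.

\section*{References}
{\small\parindent0pt\parskip3pt
Acero, W., Molina, I. and Mar\'in, J. M. (2024). Unifying small area estimators based on area-level and unit-level models through calibration. arXiv:2403.15384.

Battese, G. E., Harter, R. M. and Fuller, W. A. (1988). An error-components model for prediction of county crop areas using survey and satellite data. \emph{J. Amer. Statist. Assoc.} 83.

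Bell, W. R., Datta, G. S. and Ghosh, M. (2013). Benchmarking small area estimators. \emph{Biometrika} 100.

Bhowmick, S., Roy, A., Janicki, R. and Datta, G. S. (2026). Benchmarking priors: a fully Bayesian approach to small area benchmarking. arXiv:2610.21744.

Datta, G. S., Ghosh, M., Steorts, R. and Maples, J. (2011). Bayesian benchmarking with applications to small area estimation. \emph{TEST} 20.

Ding, J. and Wirth, M. (2023). Correlation length of the two-dimensional random field Ising model via greedy lattice animal. \emph{Duke Math. J.} 172; arXiv:2011.08768.

Efron, B. and Morris, C. (1972). Limiting the risk of Bayes and empirical Bayes estimators, Part II. \emph{J. Amer. Statist. Assoc.} 67.

Elton, J. (1983). Sign-embeddings of $\ell_1^n$. \emph{Trans. Amer. Math. Soc.} 279.

Fay, R. E. and Herriot, R. A. (1979). Estimates of income for small places: an application of James--Stein procedures to census data. \emph{J. Amer. Statist. Assoc.} 74.

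Giannopoulos, A. (1997). On some vector balancing problems. \emph{Studia Math.} 122.

Gordon, Y. (1988). On Milman's inequality and random subspaces which escape through a mesh in $\R^n$. \emph{Lecture Notes in Math.} 1317.

H\'ebert-Johnson, U., Kim, M. P., Reingold, O. and Rothblum, G. N. (2018). Multicalibration: calibration for the (computationally-identifiable) masses. \emph{Proc. ICML}.

Hodges, J. L. and Lehmann, E. L. (1951). Some applications of the Cram\'er--Rao inequality. \emph{Proc. Second Berkeley Symposium}.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58.

Kashin, B. S. (1977). Diameters of some finite-dimensional sets and classes of smooth functions. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 41.

Leighton, T. and Shor, P. (1989). Tight bounds for minimax grid matching with applications to the average case analysis of algorithms. \emph{Combinatorica} 9.

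Matou\v sek, J. (1995). Tight upper bounds for the discrepancy of half-spaces. \emph{Discrete Comput. Geom.} 13.

Mendelson, S. and Vershynin, R. (2003). Entropy and the combinatorial dimension. \emph{Invent. Math.} 152.

Nandram, B., Cruze, N. B. and Erciulescu, A. L. (2023). Bayesian small area models under inequality constraints with benchmarking and double shrinkage. \emph{Survey Methodology} 49.

Nikolov, A. (2017). Tighter bounds for the discrepancy of boxes and polytopes. \emph{Mathematika} 63.

Nikolov, A., Talwar, K. and Zhang, L. (2013). The geometry of differential privacy: the sparse and approximate cases. \emph{Proc. STOC}.

Pfeffermann, D. and Barnard, C. H. (1991). Some new estimators for small-area means with application to the assessment of farmland values. \emph{J. Bus. Econom. Statist.} 9.

Rao, J. N. K. and Rao, J. S. (2026). Inferential issues in model-based small area estimation: some history and selective recent advances. arXiv:2611.04281.

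Reis, V. and Rothvoss, T. (2023). Vector balancing in Lebesgue spaces. \emph{Random Structures Algorithms} 62.

Rothvoss, T. (2017). Constructive discrepancy minimization for convex sets. \emph{SIAM J. Comput.} 46.

Rudin, L. I., Osher, S. and Fatemi, E. (1992). Nonlinear total variation based noise removal algorithms. \emph{Physica D} 60.

\v Sid\'ak, Z. (1967). Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.} 62.

Steorts, R. C. and Ghosh, M. (2013). On estimation of mean squared errors of benchmarked empirical Bayes estimators. \emph{Statist. Sinica} 23.

Talagrand, M. (1996). Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.} 6.

Wang, J., Fuller, W. A. and Qu, Y. (2008). Small area estimation under a restriction. \emph{Survey Methodology} 34.

You, Y. and Rao, J. N. K. (2002). A pseudo-empirical best linear unbiased prediction approach to small area estimation using survey weights. \emph{Canad. J. Statist.} 30.

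Zhang, J. L. and Bryant, J. (2020). Fully Bayesian benchmarking of small area estimation models. \emph{J. Official Statist.} 36.

}

\appendix

\section{Proof of Theorem \ref{upper} and comparison of errors}\label{appA}

Let $z$ be the point of $y+K$ closest to $\mu$, and put $u=m-\mu$, $v=z-\mu$ and $w=\hat\mu^P-\mu$. By symmetry of $K$, $\|v\|=\dist(e,K)$. Since $\hat\mu^P$ is the projection of $m$ on a convex set containing $z$, we have $(u-w)'(v-w)\le0$. Hence
$$
\|w\|^2\le w'(u+v)-u'v\le\tfrac12\|w\|^2+\tfrac12\|u+v\|^2-u'v=\tfrac12\big(\|w\|^2+\|u\|^2+\|v\|^2\big),
$$
which is \eqref{path}. Inequality \eqref{rmse} follows from $|a'\hat\mu^P-a'y|\le\tau_a$ and Minkowski's inequality. \qed

\medskip
We record some comparisons for later use. The function $\dist(\cdot,K)$ is convex, even and 1-Lipschitz, and $\C(c\xi,cK)=c^2\C(\xi,K)$ for $c>0$.

Let $X$ be a centred random variable with values in an interval of length $\ell$, let $X^*$ be an independent copy, and let $f$ be convex. Then
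\begin{equation}\label{cx}
Ef(X)\le Ef(X-X^*)=Ef(\zeta_1|X-X^*|)\le Ef(\ell\zeta_1)\le Ef(\ell\sqrt{\pi/2}\,g_1).
\end{equation}
The first and last inequalities are Jensen's, the last one conditionally on the sign of $g_1$. The middle one holds because $c\mapsto Ef(c\zeta_1)$ is convex and even.

Under SRSWOR, the expectation of a convex function of the sample mean is at most its value under sampling with replacement (Hoeffding, 1963, Theorem 4). Applying this area by area, and then \eqref{cx} draw by draw, gives \eqref{srs}.

Now let $\xi$ have independent, centred coordinates. Let $\tilde\xi_d$ be $\xi_d1\{|\xi_d|\le L\}$ minus its mean. Applying \eqref{cx} to each coordinate of $\tilde\xi$, with $\ell=2L$, and using the Lipschitz property, we obtain
\begin{equation}\label{trunc}
\C(\xi,K)\le8L^2\,\C\big(\zeta,K/(2L)\big)+2\max_dE\big[\xi_d^21\{|\xi_d|>L\}\big].
\end{equation}

\section{Proof of Theorem \ref{lower}}

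(i) We first show that \eqref{mse} implies \eqref{bias}, by the argument of Hodges and Lehmann (1951). Fix $\mu_0$ and $a$, and write $v=a'\Psi a$. Along the line $\mu_s=\mu_0+s\Psi a/v$, we have $a'\mu_s=a'\mu_0+s$, and the Fisher information for $s$ is $1/v$. Let $\beta(s)$ be the design bias of $a'\delta$ at $\mu_s$, with derivative $\dot\beta$. The Cram\'er--Rao inequality and \eqref{mse} give
$$
\beta^2+v(1+\dot\beta)^2\le v+\tau_a^2 .
$$
Thus $\beta$ is bounded and $2v\dot\beta\le\tau_a^2-\beta^2$. If $\beta(0)>\tau_a$, then $\dot\beta$ stays below a negative constant for $s\le0$, so $\beta(s)\to\infty$ as $s\to-\infty$. If $\beta(0)<-\tau_a$, then in the same way $\beta(s)\to-\infty$ as $s\to\infty$. Both are impossible, and \eqref{bias} follows.

We may assume that $\bar R(\delta)$ is finite. Then $b(\mu)=E_\mu\delta-\mu$ exists for almost every $\mu$, and belongs to $K$ by \eqref{bias}. Since $m$ is the posterior mean and $E_\mu m=\mu-B\mu$, Jensen's inequality gives
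\begin{equation}\label{jensen}
D\{\bar R(\delta)-\bar R(m)\}=E\|\delta-m\|^2\ge E\|b(\mu)+B\mu\|^2\ge E\dist^2(B\mu,K).
\end{equation}
For $\Sigma=\Psi$, we have $B=I/2$, and $\mu$ has the same distribution as $e$.

(ii) Generate the population by drawing independent $p_d$ uniformly on $(0,1)$, and then $N$ independent Bernoulli$(p_d)$ values in area $d$. Given the labelled sample, the posterior mean of $\mu_d$ is
$$
\frac1N\Big\{ny_d+(N-n)\frac{ny_d+1}{n+2}\Big\}=m_d .
$$
Let $\nu_d=\mu_d-1/2$. As in \eqref{jensen}, $\bar R(\delta)-\bar R(m)\ge\C(B_0\nu,K)$. The $\nu_d$ are independent, identically distributed and symmetric, with $E|\nu_d|\ge E|p_d-1/2|=1/4$. Writing $\nu_d$ in distribution as $\zeta_d|\nu_d|$ and conditioning on $\zeta$, Jensen's inequality gives $\C(B_0\nu,K)\ge\C(B_0\zeta/4,K)$. Some population attains at least the average. \qed

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}

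Write $K=K_D$, let $H$ be the convex hull of $\{\pm a/\|a\|:a\in\A_D\}$, and let $\|h\|_1=\sum_d|h_d|$. The set $K$ contains the unit ball and is the polar of $H$. Therefore its support function $\varphi_K(u)=\sup_{h\in K}u'h$ satisfies $\varphi_K(u)\le r$ if and only if $u\in rH$, for $r>0$. Also,
\begin{equation}\label{dual}
\dist(x,tK)=\max_{\|u\|\le1}\{u'x-t\varphi_K(u)\}.
\end{equation}
We use the following published results, in which $c_1$ and $c_2$ are positive absolute constants.

\begin{itemize}
\item \emph{Mendelson and Vershynin (2003, Theorem 1).} Let $0<s<1$, and let $\mathcal F\subseteq[-1,1]^D$ contain $J$ points at mutual distances greater than $s\sqrt D$. Then there are a set $S$ with $|S|\ge c_1\log J/\log(2/s)$ and levels $z_d$ with this property: for every choice of signs $(\epsilon_d)_{d\in S}$, some $f\in\mathcal F$ has $\epsilon_d(f_d-z_d)\ge c_1s$ for all $d\in S$.
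\item \emph{Gordon (1988).} If $T$ is a nonempty compact subset of the unit sphere and $\Gamma$ is a $k\times D$ standard normal matrix, then $E\min_{u\in T}\|\Gamma u\|\ge\sqrt{k-1}-E\max_{u\in T}u'g$.
\item \emph{Kashin (1977).} Every $\R^j$ has a subspace of dimension at least $j/2$ on which $\|x\|_1\ge c_2\sqrt j\,\|x\|$.
\item \emph{The Borsuk--Ulam theorem.} An odd continuous map from a centred sphere of a Euclidean space into a space of smaller dimension has a zero.
\end{itemize}

\begin{lemma}\label{L1}
There is an absolute constant $c>0$ with the following property. If $t>0$ and $\C(\zeta,tK)\ge\varepsilon$, with $0<\varepsilon\le1$, then some set $S$ has $|S|\ge c\varepsilon^4D/\log(2/\varepsilon)$ and $\Delta(S)\ge c\varepsilon t$.
\end{lemma}

\begin{proof}
Since $\dist(\zeta,tK)\le\sqrt D$, we have $E\dist(\zeta,tK)\ge\varepsilon\sqrt D$. A maximizer $u$ in \eqref{dual} at $x=\zeta$ satisfies $t\varphi_K(u)\le u'\zeta\le\sqrt D$. Hence $\sqrt D\,u$ belongs to
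$$
\mathcal G=\{f\in(D/t)H:\ \|f\|^2\le D\},
$$
and $E\sup_{f\in\mathcal G}f'\zeta\ge\varepsilon D$.

Let $L=1/(2\varepsilon)$, and let $f^L$ be obtained by clipping the coordinates of $f$ to $[-L,L]$. Since $(|x|-L)_+\le x^2/(4L)$, every $f\in\mathcal G$ has $\|f-f^L\|_1\le\varepsilon D/2$. Therefore the set $\mathcal F=\{f^L/L:f\in\mathcal G\}\subseteq[-1,1]^D$ satisfies $E\sup_{f\in\mathcal F}f'\zeta\ge\varepsilon^2D$.

Put $s=\varepsilon^2/2$, and take a maximal subset of $\mathcal F$ with mutual distances greater than $s\sqrt D$. Let $J$ be its size. Every point of $\mathcal F$ is within $s\sqrt D$ of this subset, so the usual bound for a finite maximum of subgaussian variables gives
$$
\varepsilon^2D\le sD+\sqrt{2D\log J}.
$$
Thus $\log J\ge\varepsilon^4D/8$, and the theorem of Mendelson and Vershynin provides a set $S$ of the stated size.

Let $h$ be supported on $S$, and choose signs with $\epsilon_dh_d=|h_d|$. Using these signs and their opposites, we find $f,\tilde f\in\mathcal G$ with $\epsilon_d(f^L_d-\tilde f^L_d)\ge2c_1sL=c_1\varepsilon/2$ for all $d\in S$. Clipping is nondecreasing and 1-Lipschitz, so the same inequalities hold for $f-\tilde f$. As $f-\tilde f\in(2D/t)H$,
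$$
\frac{c_1\varepsilon}2\|h\|_1\le(f-\tilde f)'h\le\frac{2D}t\max_{a\in\A_D}\frac{|a'h|}{\|a\|}.
$$
Hence $\Delta(S)\ge c_1\varepsilon t/4$.
\end{proof}

\begin{lemma}\label{L2}
If $t>0$, $0<\eta\le1$, $\eta D\ge100$ and $\C(g,tK)\le\eta/100$, then $\Delta(S)\le20t/(c_2\eta)$ for every $S$ with $|S|\ge\eta D$.
\end{lemma}

\begin{proof}
Put $r=\sqrt{\eta D}/(10t)$, $k=\lfloor\eta D/4\rfloor$ and $T=\{u\in rH:\|u\|=1\}$. We first find a subspace $F$ of dimension at most $k$ whose orthogonal complement misses $T$. If $T$ is empty, take $F=\{0\}$. Otherwise, \eqref{dual} gives $u'g\le\dist(g,tK)+tr$ for $u\in T$, so
$$
E\max_{u\in T}u'g\le\sqrt{\eta D}/5<\sqrt{k-1}.
$$
By Gordon's inequality, some $k\times D$ matrix has no zero on $T$. Let $F$ be its row space.

Next, $K+F$ contains every $x$ with $\|x\|\le r$. If not, separate $x$ from the polyhedron $K+F$ by a unit vector $u$. Then $u$ is orthogonal to $F$ and $\varphi_K(u)<u'x\le r$. Hence $u\in T$, a contradiction.

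We now choose the component in $F$ continuously. Take a finite symmetric set $\{x_i\}$ on the sphere of radius $r$, such that each point of the sphere is at distance less than one from some $x_i$. Choose $f_i\in F$ with $x_i-f_i\in K$, assigning opposite vectors to opposite points. On the sphere, let $w_i(x)$ be proportional to $(1-\|x-x_i\|)_+$ with sum one, and let $f(x)=\sum_iw_i(x)f_i$. The map $f$ is odd and continuous, with values in $F$. Since $K$ is convex and contains the unit ball,
$$
x-f(x)=\sum_iw_i(x)(x_i-f_i)+\sum_iw_i(x)(x-x_i)\in2K .
$$

Finally, let $|S|\ge\eta D$, and take Kashin's subspace among the vectors supported on $S$. Its dimension is at least $\eta D/2>k$. By the Borsuk--Ulam theorem, it contains a point $x$ with $\|x\|=r$ and $f(x)=0$. This point is supported on $S$, belongs to $2K$, and has $\|x\|_1\ge c_2\sqrt{\eta D}\,r=c_2\eta D/(10t)$. Therefore $\Delta(S)\le2D/\|x\|_1\le20t/(c_2\eta)$.
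\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (d). By Lemma~\ref{L1}, $\C(\zeta,tK_D)\to0$ for every $t>0$. A diagonal argument gives $t_D\to0$ with $\C(\zeta,t_D^2K_D)\to0$. For fixed $L$, we eventually have $t_D/(2L)\ge t_D^2$. For regular errors, apply \eqref{trunc} to $t_DK_D$, let $D\to\infty$, and then let $L\to\infty$. This proves (a).

Assume (a), and take $\delta=\hat\mu^P$ with tolerances $t_D\|a\|$. Theorem~\ref{upper} gives (b), because standard normal errors are regular. It also gives (c), because the errors are regular along every sequence of binary populations, and in particular along the least favourable one.

Assume (b), and fix $t>0$. For large $D$, condition \eqref{mse} holds with $\tau_a=t\|a\|/2$. By Theorem~\ref{lower}(i), $\C(g,tK_D)\to0$. Assume instead (c). By Theorem~\ref{lower}(ii) and scaling, $\C(\zeta,tK_D)\to0$ for every $t>0$, and \eqref{trunc} again yields $\C(g,tK_D)\to0$ for every $t>0$. In both cases, Lemma~\ref{L2} gives
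$$
\limsup_{D\to\infty}\ \max_{|S|\ge\eta D}\Delta(S)\le20t/(c_2\eta).
$$
Letting $t\to0$ proves (d).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\kappa$ be the hereditary discrepancy, and let $|S|\ge\eta D$. Take the corresponding signs $\epsilon_d$ on $S$, and put $h_d=\epsilon_d/N_d$ on $S$ and zero elsewhere. Then $|a'h|\le\kappa$, $\|a\|\ge k_D^{1/2}\min_dN_d$ and $\|h\|_1\ge\eta D/\max_dN_d$. Hence $\Delta(S)\le\kappa\max_dN_d/(\eta k_D^{1/2}\min_dN_d)\to0$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

(i) We have $\dist^2(\Psi^{1/2}g,K)\le\psi_{\max}\dist^2(g,\Psi^{-1/2}K)$. The set $\Psi^{-1/2}K$ is an intersection of symmetric slabs, with standard normal measures $1-Q_a$, where $Q_a=P(|a'e|>\tau_a)$.

Let $q_0=1-\exp(-1/2)$, and let $V$ be the subspace orthogonal to the normals of the slabs with $Q_a\ge q_0$. Let $G=V\cap\Psi^{-1/2}K$, let $g_V$ be the projection of $g$ on $V$, and let $\gamma$ be the distribution of $g_V$. Projecting a normal on $V$ can only shorten it. The inequality of \v Sid\'ak (1967) states that the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. Hence
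$$
\gamma(G)\ge\prod_{a:\,Q_a<q_0}(1-Q_a).
$$
The inequality of Talagrand (1996) bounds the squared quadratic Wasserstein distance from $\gamma$ to any probability measure by twice its relative entropy. Applied to $\gamma$ conditioned on $G$, it gives $E\dist^2(g_V,G)\le-2\log\gamma(G)$. Therefore
$$
E\dist^2(g,G)\le\#\{a:Q_a\ge q_0\}-2\sum_{a:\,Q_a<q_0}\log(1-Q_a)\le\frac1{q_0}\sum_aQ_a ,
$$
where we used that $-2\log(1-Q)$ is convex and equals zero at $0$ and one at $q_0$. Finally, $1/q_0<2.6$.

(ii) Requirement \eqref{req} follows from \eqref{rmse}. Let $t_*=\sqrt{2\log\alpha}$, and let $K_*$ have tolerances $t_*\|a\|$. By (i) and the normal tail bound,
$$
\C(g,K_*)\le2.6\sqrt{2/\pi}/t_*\le4(\log\alpha)^{-1/2}.
$$
Since $m$ is the posterior mean and $By$ is distributed as $\sqrt B\,g$,
$$
\bar R(\hat\mu^P)-\bar R(m)=D^{-1}E\|\hat\mu^P-m\|^2=\C(\sqrt B\,g,\theta K_*).
$$
With $\lambda=\min(\theta,\sqrt B)\le1$, we have $\dist(\sqrt B\,g,\theta K_*)\le(\sqrt B-\lambda)\|g\|+\lambda\dist(g,K_*)$. Minkowski's inequality completes the proof.

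(iii) Write $q=\alpha$. Divide the areas into groups of size $q^3$, and identify each group with the three-dimensional space over the field with $q$ elements. As domains, take in each group all lines with directions $(1,i,j)$. There are $M=qD$ domains, each with $q$ areas. Each meets $q(q^2-1)$ others, in one area each. Normalizing the vectors $a\in\A$ to unit length, we have for every $a$
\begin{equation}\label{gram}
\sum_{b\in\A}(a'b)^2\le1+q,\qquad \sum_{b\in\A}(a'b)^{k+1}\le2\quad(k\ge3).
\end{equation}

Let $\delta$ satisfy \eqref{req}, and put $h=y-\delta$ and $v=1/B$. Marginally, $y\sim N(0,vI)$. By \eqref{req}, $E_\mu|a'h|\le t+2$ for every $\mu$ and $a$. Moreover,
\begin{equation}\label{regret}
D\{\bar R(\delta)-\bar R(m)\}=E\|By-h\|^2 .
\end{equation}
We bound this from below by correlating $By-h$ with a suitable vector.

For large $q$, define $s>1$ by $s+\sqrt s=\sqrt{2v\log q}$. Let $\phi_v$ be the $N(0,v)$ density, and put
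$$
\lambda(x)=\frac{\phi_1(x-s)}{\phi_v(x)}\,1\{|x-s|\le\sqrt s\},\qquad f(x)=\lambda(x)-\lambda(-x),\qquad W=\sum_{a\in\A}f(a'y)\,a .
$$
Fix $a$. Replace the component of $\mu$ along $a$ by $\pm sa$, leaving the distribution of its orthogonal component unchanged. The likelihood ratio of the resulting distribution of $y$ to the marginal one is $\phi_1(\pm a'y-s)/\phi_v(a'y)$. Since $E_\mu|a'h|\le t+2$ for all $\mu$, it follows that $E[\lambda(\pm a'y)|a'h|]\le t+2$. Also, $E[f(a'y)a'y]=2sp$, where $p=P(|g_1|\le\sqrt s)\to1$. Hence
\begin{equation}\label{num}
E[W'(By-h)]\ge2M(Bsp-t-2).
\end{equation}

Next, $\sup_x\lambda(x)\le\sqrt v\exp\{(s+\sqrt s)^2/(2v)\}=\sqrt v\,q$. The functions $\lambda(x)$ and $\lambda(-x)$ have disjoint supports, and $E\lambda(a'y)\le1$, so $Ef(a'y)^2\le2\sqrt v\,q$. Expand $f(\sqrt v\,x)$ in orthonormal Hermite polynomials, with coefficients $f_k$. Only odd $k$ occur, and $f_1=2\sqrt B\,sp\to\infty$. Since $E[f(a'y)f(b'y)]=\sum_kf_k^2(a'b)^k$, \eqref{gram} gives
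\begin{equation}\label{den}
E\|W\|^2=\sum_kf_k^2\sum_{a,b}(a'b)^{k+1}\le M\{(1+q)f_1^2+4\sqrt v\,q\}=4MqBs^2p^2\{1+o(1)\}.
\end{equation}
Combining \eqref{regret}--\eqref{den} with the Cauchy--Schwarz inequality and $M=qD$,
$$
\bar R(\delta)-\bar R(m)\ge\{1-o(1)\}\Big(\sqrt B-\frac{t+2}{\sqrt B\,sp}\Big)_+^2 .
$$
As $\sqrt B\,s/\sqrt{2\log q}\to1$, the right side tends to $(\sqrt B-\theta)_+^2$. None of the error terms depends on $D$. \qed

\section{Proof of Theorem \ref{map}}

Extend $g$ to independent standard normal variables on $\mathbb Z^2$. For a finite set $A$, let $p(A)$ be the number of edges of $\mathbb Z^2$ with exactly one endpoint in $A$, so that $p(A)\ge4|A|^{1/2}$. Let $V_N$ be the maximum of $g(A)/p(A)$ over connected sets $A\subseteq[-N,N]^2$ containing the origin. Ding and Wirth (2023) proved that, for an absolute constant $C_0$ and all $N\ge3$,
$$
C_0^{-1}(\log N)^{3/4}\le EV_N\le C_0(\log N)^{3/4}.
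$$
As $V_N$ is a $1/4$-Lipschitz function of $g$, each tail of $V_N-EV_N$ at $x>0$ is at most $\exp(-8x^2)$.

\emph{Upper bound.} Let $L=\min\{\sqrt D,\lfloor\exp(c't^{4/3})\rfloor\}$. We take $c'$ small and $t_0$ large enough that $L\ge2$ and $C_0(\log2L)^{3/4}\le t/42$. Divide the grid into rectangles $Q$ with both sides in $[L,2L)$, and let $V_Q$ be the maximum of $|g(A)|/p(A)$ over nonempty $A\subseteq Q$.

Both $g(A)$ and $p(A)$ are additive over connected components. A union bound over the sign and over a cell of the component gives, after increasing $t_0$,
$$
P(V_Q>t/21)\le8L^2\exp(-8t^2/42^2)\le L^{-4}.
$$
Let $\bar g_Q$ be the mean of $g$ on $Q$. Define $h=g-\bar g_Q$ on $Q$ if $V_Q\le t/21$, and $h=0$ on $Q$ otherwise. We claim that $|h(A)|\le t|\partial_QA|$ for $A\subseteq Q$, where $\partial_QA$ consists of the boundary edges inside $Q$. Since $h(Q)=0$, we may pass to the complement and assume $|A|\le|Q|/2$.

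Let $i$ and $j$ count the horizontal and vertical edges of $\partial_QA$. At most $i$ rows of $Q$ meet $A$ without being contained in it, and fewer than $L$ rows are contained in it. If some row is contained in $A$, then every column meets $A$ and at most half of them are contained in it, so $j\ge L/2$. Hence at most $i+2j$ rows meet $A$, and likewise at most $j+2i$ columns. Each contributes at most two edges leaving $Q$, so $p(A)\le7|\partial_QA|$.

Moreover, $|\bar g_Q|\le4V_Q/L$ and $|A|\le(|Q||A|)^{1/2}\le Lp(A)/2$. Therefore $|g(A)-|A|\bar g_Q|\le3V_Qp(A)\le21V_Q|\partial_QA|$, which proves the claim. Summing over the rectangles shows that $h\in K^{(t)}$.

By the Cauchy--Schwarz inequality, $E\sum_{d\in Q}(g_d-h_d)^2\le1+\sqrt3\,|Q|L^{-2}$. There are at most $D/L^2$ rectangles, so $\C(g,K^{(t)})\le3/L^2$, which gives the upper bound.

\emph{Lower bound.} Every $h\in K^{(t)}$ sums to zero, so $\C(g,K^{(t)})\ge1/D$. Take $N=\lceil\exp(C't^{4/3})\rceil$, with $C'$ large enough that $EV_N\ge t+2$. With probability at least $1/2$, a given square of side $2N+1$ contains a nonempty set $A$ with $g(A)\ge(t+1)p(A)$. For every $h\in K^{(t)}$, we then have $g(A)-h(A)\ge p(A)$, and hence
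$$
\sum_{d\in A}(g_d-h_d)^2\ge p(A)^2/|A|\ge16 .
$$
If $2N+1\le\sqrt D$, the grid contains at least $D/\{4(2N+1)^2\}$ disjoint squares of this size, so $\C(g,K^{(t)})\ge2/(2N+1)^2$. Otherwise, $1/D>1/(2N+1)^2$. In both cases $\C(g,K^{(t)})\ge\max\{D^{-1},(2N+1)^{-2}\}$, which gives the lower bound. \qed

\end{document}
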